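\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\scp}[2]{\langle #1,#2\rangle}
\newcommand{\db}{\bar\partial}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Lef}{\mathsf{L}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Berezin-Toeplitz quantization at finite level]
{Identification of the Berezin-Toeplitz product at finite level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The identification of the Berezin-Toeplitz star-product by Karabegov and
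Schlichenmaier has an exact counterpart at finite level. On any quantizable
compact K\"ahler manifold we write the product of two Toeplitz operators as a
finite alternating sum of Toeplitz operators with explicit local symbols, plus
a remainder which is dominated, with constant one, by the first omitted term.
Such a bound was known for projective spaces. We deduce remainder estimates of
every order with the optimal number of derivatives. We also bound the
remainders for the operator product, the Berezin transform and the twisted
product uniformly in the order. The exact formula is proved by Hodge theory on
a bundle of differential operators.
\end{abstract}
\maketitle

\section{Introduction}\label{S:intro}

Let $(M,\omega)$ be a compact K\"ahler manifold of complex dimension $n$ with a
quantum line bundle $L$. Berezin-Toeplitz quantization assigns to a function
$f$ the operator $T_f=B_mfB_m$, where $B_m$ is the orthogonal projection onto
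the space $H_m$ of holomorphic sections of $L^m$. Bordemann, Meinrenken and
Schlichenmaier \cite{BMS} established its semi-classical properties, using the
theory of Boutet de Monvel and Guillemin \cite{BG}. By \cite{Sch} there is a
unique star-product $\sum\nu^rC_r$ such that, for smooth $f,g$ and fixed $N$,
\begin{equation}\label{E:R}
R_N(f,g):=T_fT_g-\sum_{r<N}m^{-r}T_{C_r(f,g)}=O(m^{-N}).
\end{equation}

Karabegov and Schlichenmaier \cite{KS} identified this star-product. Its
opposite has separation of variables in the sense of \cite{K1}, with
classifying form $-(1/\nu)\omega+\omega_{can}$. They derived this from the
pointwise asymptotic expansions of the Berezin transform $I^{(m)}f$ and of the
twisted product $Q^{(m)}(f,g)$, which are the covariant symbols of $T_f$ and
$T_fT_g$. These results concern formal series. They do not say how far a partial
sum is from the operator product at a given level $m$.

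The expansions have since been extended to twisting bundles and to non-compact
manifolds, see \cite{MM}, \cite{ILMM}, and the remainders have been studied in
two directions. The first is finite smoothness. Barron, Ma, Marinescu and
Pinsonnault \cite{BMMP} used two derivatives of the symbols for each power of
$1/m$. Charles and Polterovich \cite{CP} obtained finer bounds in the first two
orders, with three derivatives for the commutator. For the Berezin transform
see \cite{IKPS}. The most precise result is due to Aschieri, Ruba and Solovej
\cite{ARS}. For projective space with the Fubini-Study metric they showed, by
representation theory, that each remainder of a resummed form of \eqref{E:R}
is dominated by the next term.

The second direction is high regularity. For real analytic data the remainders
can be made exponentially small, by work of Rouby, Sj\"ostrand and V\~u Ng\d{o}c
\cite{RSV}, Deleporte \cite{Del} and Charles \cite{Ch}. Bergman kernels with
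Gevrey weights are treated in \cite{Xu} and \cite{XX}.

In this article we prove an exact formula which needs neither symmetry nor
analyticity. Let $\rho$ be the local density of the scalar product on sections
of $L^m$. Let $(G_k^{\beta\alpha})$ be the inverse of the finite matrix
$(\partial^\alpha\db^\beta\rho)_{|\alpha|,|\beta|\le k}$, and put
\begin{equation}\label{E:prod}
\begin{gathered}
f*_kg=\frac1\rho\sum_{|\alpha|,|\beta|\le k}
\db^\beta(g\rho)\,G_k^{\beta\alpha}\,\partial^\alpha(f\rho),\\
\Gamma_k(f,g)=(-1)^k(f*_kg-f*_{k-1}g),
\end{gathered}
\end{equation}
with $f*_{-1}g=0$. Our main result (Theorem~\ref{T:main}) is the identity
\begin{equation}\label{E:main}
T_fT_g=\sum_{k<N}(-1)^kT_{\Gamma_k(f,g)}
+(-1)^N\Theta_{\bar f}^*\,\pi_N\,\Theta_g .
\end{equation}
Here $\pi_N$ is an orthogonal projection and
$\Theta_{\bar f}^*\Theta_g=T_{\Gamma_N(f,g)}$. In other words, the remainder is
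the next term with a projection inserted. In particular,
\begin{equation}\label{E:env}
0\le(-1)^N\bigl(T_g^*T_g-T_{\bar g*_{N-1}g}\bigr)\le T_{\Gamma_N(\bar g,g)} .
\end{equation}
The only hypothesis is a pointwise condition on the signature of the above
matrices. It holds for all large $m$, and for an analytic metric it holds
whenever $N\le cm$. For $N=1$, \eqref{E:env} is H\"ormander's $L^2$ estimate
\cite{Hor}. On projective space we recover Theorem~2 of \cite{ARS}. Letting
$m\to\infty$ gives the identification of \cite{KS}.

It follows that $N$ holomorphic derivatives of $f$ and $N$ antiholomorphic
derivatives of $g$ suffice for \eqref{E:R} on every $M$
(Theorem~\ref{T:sharp}). We also control the dependence on $N$. If $\Lambda^{-1}$
is a length scale on which the Taylor coefficients of the data are bounded up to
the relevant order, then for all $m,N\ge1$
\begin{equation}\label{E:unif}
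\|R_N(f,g)\|\le(CN\Lambda^2/m)^N
\end{equation}
with an absolute constant $C$ (Theorem~\ref{T:unif}). This is optimal up to the
value of $C$. A bound of the same form holds for $I^{(m)}$ and $Q^{(m)}$
(Theorem~\ref{T:ber}), so that the central theorem of \cite{KS} becomes uniform
in the order. For Gevrey data of order $s\ge1$, all three expansions are
therefore accurate up to $\exp(-cm^{1/(2s-1)})$. The case $s=1$ is the known
analytic one. For the Berezin transform we do not obtain sharp constants, which
\cite{ARS} does on projective space.

Several ideas come from elsewhere. The matrix $(\partial^\alpha\db^\beta\rho)$
goes back to Calabi \cite{Cal}. Karabegov \cite{K2} proved that a formal
star-product with separation of variables is given by the inverse of the
corresponding infinite formal matrix. We use the K\"ahler identities for
variations of Hodge structure, due to Deligne (see \cite{Zu}, \cite{Sim}).
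The alternating bounds \eqref{E:env} are analogous to the Gaussian variance
inequalities of Houdr\'e and Kagan \cite{HK}.

In Section~\ref{S:calabi} we define positivity of higher order and the
associated connection. The exact formula is proved in Section~\ref{S:exact}.
Section~\ref{S:weyl} contains an algebraic factorization with bounds. It is
applied to operator products in Section~\ref{S:products} and to $I^{(m)}$ and
$Q^{(m)}$ in Section~\ref{S:berezin}. In Section~\ref{S:star} we return to the
star-product and discuss sharpness.

\section{Calabi forms and positivity of higher order}\label{S:calabi}

Let $F$ be a holomorphic line bundle with a smooth Hermitian metric $h_F$ on a
complex manifold $M$ of dimension $n$. In a chart with a holomorphic frame $e$
we write $\rho=h_F(e,e)$ and $dz=dz^1\wedge\dots\wedge dz^n$. Hermitian forms
are linear in the first argument. We write $A^{p,q}$ for smooth $(p,q)$-forms,
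$K_M$ for the canonical bundle and $TM$ for the holomorphic tangent bundle.

Let $V_k$ be the bundle of holomorphic differential operators of order at most
$k$ from $F^*$ to the trivial bundle. It has the holomorphic frame
$e_\alpha:\phi e^*\mapsto\partial^\alpha\phi$, $|\alpha|\le k$. We have $V_0=F$
and $V_k/V_{k-1}=S^kTM\otimes F$. Since $h_F$ is a section of
$F^*\otimes\overline{F^*}$, the formula $G(p,q)=p\,\bar q\,h_F$ defines a
Hermitian form on each $V_k$. We call it the \emph{Calabi form}. Locally,
\[
G(e_\alpha,e_\beta)=\partial^\alpha\db^\beta\rho .
\]
Let $W_k$ be the $G$-orthogonal complement of $V_{k-1}$ in $V_k$, with
$V_k=W_k=0$ for $k<0$.

We call $F$ \emph{positive of order $N$} if, at every point and for every
$k\le N$, the form $G$ is nondegenerate on $V_k$ and $(-1)^kG$ is positive
definite on $W_k$. On $W_1$ the form $G$ has the matrix
$\rho\,\partial_j\db_k\log\rho$, so positivity of order one is the usual
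positivity. Assume from now on that $F$ is positive of order $N\ge1$. Then
$V_k=W_0\oplus\dots\oplus W_k$ for $k\le N+1$. For $k\le N$ we give $W_k$ the
metric $(-1)^kG$ and the holomorphic structure of $V_k/V_{k-1}$.

Composition with holomorphic vector fields, together with $\db$, defines a
connection $D$ on $\bigcup_kV_k$. Its components along $\partial_j$ and $\db_j$
are given by $D_je_\alpha=e_{\alpha+1_j}$ and $D_{\bar j}e_\alpha=0$. These
formulas show that $D$ is flat and preserves $G$.

\begin{lemma}\label{L:split}
On $W_k$, $k\le N$, one has $D=\partial+\db+\theta+\bar\theta$. Here
$\partial+\db$ is the Chern connection of $W_k$, and
\[
\theta=\sum_jdz^j\,\theta_j,\qquad\bar\theta=\sum_jd\bar z^j\,\theta_j^*,
\]
where $\theta_j:W_k\to W_{k+1}$ is multiplication by $\partial_j$ in the
symmetric algebra and $\theta_j^*:W_k\to W_{k-1}$ is its adjoint.
\end{lemma}

\begin{proof}
Let $p$ be a section of $W_k$. For a section $q$ of $V_{k-1}$ we have
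$G(D_jp,q)=-G(p,D_{\bar j}q)=0$. Hence $D_jp\in W_k\oplus W_{k+1}$, and its
second component is $\theta_jp$. Next,
$G(D_{\bar j}p,q)=-G(p,D_jq)$. This vanishes for $q\in V_{k-2}$ and equals
$-G(p,\theta_jq)$ for $q\in W_{k-1}$. Since $G$ has opposite signs on $W_k$ and
$W_{k-1}$, we get $D_{\bar j}p-\theta_j^*p\in W_k$. The part of $D$ which
preserves $W_k$ is a metric connection and induces the quotient holomorphic
structure, so it is the Chern connection.
\end{proof}

We now lift $u=\phi\,dz\otimes e\in A^{n,0}(F)$ to a form
$\hat u=dz\otimes\hat\phi\in A^{n,0}(V_N)$ by requiring
\begin{equation}\label{E:lift}
G(\hat\phi,e_\beta)=\db^\beta(\phi\rho),\qquad|\beta|\le N .
\end{equation}
Invariantly, $G(\hat u,q)$ is the result of applying $\bar q$ to the section
$h_F(u,\cdot)$ of $K_M\otimes\overline{F^*}$. Write
$\hat u=u_0+\dots+u_N$ with $u_k\in A^{n,0}(W_k)$. Then $u_0=u$, and
$u_0+\dots+u_k$ is the lift of order $k$. The length of $u_1$ is the length of
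$\db u$ measured with the curvature form of $F$.

\begin{lemma}\label{L:closed}
For $1\le k\le N$ one has $\db u_{k-1}+\bar\theta u_k=0$.
\end{lemma}

\begin{proof}
Apply $\db_j$ to \eqref{E:lift} with $|\beta|<N$. This gives
\[
G(D_{\bar j}\hat\phi,e_\beta)+G(\hat\phi,e_{\beta+1_j})
=\db^{\beta+1_j}(\phi\rho).
\]
By \eqref{E:lift} the first term vanishes. Thus $D\hat u$ takes values in $W_N$.
Its $W_{k-1}$-component is $\db u_{k-1}+\bar\theta u_k$.
\end{proof}

A holomorphic factor of $\phi$ commutes with $\db^\beta$ in \eqref{E:lift}.
Solving \eqref{E:lift} at the orders $k$ and $k-1$, we therefore find the
pointwise identity
\begin{equation}\label{E:gamma}
\scp{(gs)_k}{(\bar fs')_k}=\Gamma_k(f,g)\,\scp{s}{s'}
\end{equation}
for local holomorphic sections $s,s'$ of $K_M\otimes F$. In particular, the
operations \eqref{E:prod} do not depend on the chart or on the frame, and
$\Gamma_k(\bar g,g)\ge0$.

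\section{An exact formula for the Bergman projection}\label{S:exact}

In this section $M$ is compact and $F$ is positive of order $N\ge1$. Fix a
K\"ahler form $\omega$ and let $\Lef=\omega\wedge\cdot$. Our normalization is
that the $dz^j$ are orthonormal at a point where
$\omega=i\sum dz^j\wedge d\bar z^j$. Let $B$ be the orthogonal projection onto
$H^0(M,K_M\otimes F)$, and let $T_f=BfB$ on this space.

For $k\le N$ put
\[
\cE_k=\bigoplus_{p,q}A^{p,q}(W_{k+p-n}),\qquad
D''=\db+\theta,\qquad D'=\partial+\bar\theta .
\]
Only $W_0,\dots,W_k$ occur in $\cE_k$, so $\cE_k$ has a positive definite $L^2$
product. The operator $D''$ preserves $\cE_k$; note that $\theta$ vanishes on
forms of type $(n,q)$. The operators $D'$ and $\Lef$ map $\cE_k$ to $\cE_{k-1}$.
Decomposing the relation $D^2=0$, we get
\begin{equation}\label{E:anti}
(D'')^2=0,\qquad D'D''+D''D'=0\qquad\text{on }\cE_k .
\end{equation}
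Let $\pi_k$ be the orthogonal projection onto the closure of $\ker D''$ in the
$L^2$ completion of $\cE_k$. On $A^{n,0}(F)$ we have $\pi_0=B$.

\begin{theorem}\label{T:bergman}
For all $u,v\in A^{n,0}(F)$,
\begin{equation}\label{E:bergman}
\scp{Bu}{v}=\sum_{k<N}(-1)^k\scp{u_k}{v_k}+(-1)^N\scp{\pi_Nu_N}{v_N}.
\end{equation}
\end{theorem}

\begin{proof}
Let $\delta$ be the formal adjoint of $D''$ on $\cE_k$. The Laplacian
$\Box=D''\delta+\delta D''$ has the principal symbol of the $\db$-Laplacian, so
it is elliptic. Let $\cG$ be its Green operator. The Hodge decomposition gives
\begin{equation}\label{E:h1}
1-\pi_k=\delta\,\cG D''\qquad(0\le k\le N).
\end{equation}
For fixed $q$, the complex $(A^{\bullet,q}(W_{k+\bullet-n}),\theta)$ consists of
the sections of the Koszul complex $\bigwedge^iTM\otimes S^{k-i}TM$, $i=n-p$,
tensored with the bundle of $F$-valued $(n,q)$-forms. It is exact for $k\ge1$. A
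bounded double complex with exact rows has an exact total complex. Hence
$(\cE_k,D'')$ has no cohomology for $k\ge1$, and
\begin{equation}\label{E:h2}
\pi_k=D''\cG\,\delta\qquad(1\le k\le N).
\end{equation}

Next we need a K\"ahler identity. For any Hermitian holomorphic bundle one has
$[\db^*,\Lef]=i\partial$, see \cite[Ch.~VII, \S1]{Dem}. In coordinates which are
orthonormal at a point, the adjoint of $\theta$ is
$\sum\iota_{\partial_j}\theta_j^*$, and
$[\iota_{\partial_j},\Lef]=i\,d\bar z^j\wedge\cdot$. Therefore
\begin{equation}\label{E:kahler}
[\delta,\Lef]=iD' .
\end{equation}
Since $[D'',\Lef]=0$, it follows from \eqref{E:anti} and \eqref{E:kahler} that
$[\Box,\Lef]=0$. Thus $\Lef:\cE_k\to\cE_{k-1}$ commutes with $\cG$.

Let $1\le k\le N$. The forms $\xi=\delta u_k$ and $\eta=\delta v_k$ are of type
$(n-1,0)$, and $\Lef^*\Lef=1$ on forms of this type. As $\Lef u_k=0$,
\eqref{E:kahler} and Lemma~\ref{L:closed} give
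\[
\Lef\xi=-iD'u_k=-i\bar\theta u_k=i\db u_{k-1}=iD''u_{k-1}.
\]
In the same way $\Lef\eta=iD''v_{k-1}$. By \eqref{E:h1} and \eqref{E:h2},
\[
\scp{(1-\pi_{k-1})u_{k-1}}{v_{k-1}}
=\scp{\cG\Lef\xi}{\Lef\eta}=\scp{\cG\xi}{\eta}=\scp{\pi_ku_k}{v_k}.
\]
So the numbers $r_k=\scp{\pi_ku_k}{v_k}$ satisfy
$r_{k-1}=\scp{u_{k-1}}{v_{k-1}}-r_k$. Since $r_0=\scp{Bu}{v}$, this proves
\eqref{E:bergman}.
\end{proof}

For $g\in\cC^N(M)$ and $s\in H^0(M,K_M\otimes F)$ put $\Theta_gs=(gs)_N$. We can
now prove the main result.

\begin{theorem}\label{T:main}
Let $M$ be compact, let $F$ be positive of order $N\ge1$, and let
$f,g\in\cC^N(M)$. Then $\Theta_{\bar f}^*\Theta_g=T_{\Gamma_N(f,g)}$, and the
identity \eqref{E:main} and the inequalities \eqref{E:env} hold. Moreover,
\begin{equation}\label{E:norm}
\|T_fT_g-T_{f*_{N-1}g}\|\le
|\Gamma_N(f,\bar f)|_\infty^{1/2}\,|\Gamma_N(\bar g,g)|_\infty^{1/2}.
\end{equation}
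\end{theorem}

\begin{proof}
By density, \eqref{E:bergman} holds for forms of class $\cC^N$. For holomorphic
$s,s'$ we have $\scp{T_fT_gs}{s'}=\scp{B(gs)}{\bar fs'}$. Thus \eqref{E:bergman}
and \eqref{E:gamma} give \eqref{E:main} and the formula for
$\Theta_{\bar f}^*\Theta_g$. The inequalities follow from $0\le\pi_N\le1$.
\end{proof}

\begin{remark}
Unlike H\"ormander's estimate, the inequalities of higher order do not hold on
all pseudoconvex domains. On the unit disc take $\rho=e^{-|z|^2}$ and
$u=\bar z\,dz$. Then $Bu=0$, $u_2=0$ and $\|u_1\|>\|u\|$, which is incompatible
with \eqref{E:bergman} for $N=2$.
\end{remark}

\section{A factorization in the Weyl algebra}\label{S:weyl}

Let $\cP=\C[z^1,\dots,z^n]$ with the scalar product of $L^2(\gamma)$, where
$\gamma$ is the measure with density $\pi^{-n}e^{-|z|^2}$ on $\C^n$. Let
$\cP_\ell$ be the subspace of polynomials of degree at most $\ell$. Put
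$a_j=\partial/\partial z^j$, so that $a_j^*=z^j$, and put $(Jp)(z)=p(-z)$.

Let $p_d=\sum c_{d\alpha\beta}z^\alpha\bar z^\beta$, $d\ge1$, be real-valued
polynomials with
\begin{equation}\label{E:pd}
\deg p_d\le d+2,\qquad\sum_{\alpha,\beta}|c_{d\alpha\beta}|\le2 .
\end{equation}
With a real formal parameter $t$ write
$\exp(-\sum t^dp_d)=\sum t^dq_d$. We turn this series into a series of operators
$G(t)$ on $\cP$ by the substitution
$z^\alpha\bar z^\beta\mapsto(b^*)^\beta G_0\,b^\alpha$, in two cases:
\[
\text{(I)}\quad b_j=a_j,\ G_0=J;\qquad\qquad
\text{(II)}\quad b_j=a_j^*,\ G_0=1 .
\]
In case (I), $\scp{G(t)z^\alpha}{z^\beta}$ is the derivative
$\partial^\alpha\db^\beta$ at $0$ of $e^{-|z|^2}\sum t^dq_d$, so $G(t)$ is a
Calabi form. In case (II), $\scp{G(t)p}{p'}=\sum t^d\int q_d\,p\,\bar p'\,d\gamma$,
so $G(t)$ is a Gram matrix.

\begin{proposition}\label{P:factor}
There is a series $U=1+\sum_{d\ge1}t^dU_d$ of operators on $\cP$ with
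$U^*GU=G_0$ and with the following properties. Each $U_d$ is a sum of operators
which shift the degree by an amount in $[-3d,0]$ in case \textup{(I)}, and in
$[0,3d]$ in case \textup{(II)}. For an absolute constant $C$,
\begin{equation}\label{E:U}
\|U_d|_{\cP_\ell}\|\le C^\ell\ell^{d/2}\qquad(\ell\ge1,\ 0\le d\le\ell).
\end{equation}
\end{proposition}

\begin{proof}
Let $\cA_d$ be the span of the words of length at most $d$ in the $a_j,a_j^*$.
For $Y\in\cA_d$ let $|Y|_d$ be the infimum of $\sum|c_w|$ over all
representations $Y=\sum c_ww$ by such words. The commutation relations give
\begin{equation}\label{E:words}
|YY'|_{d+d'}\le|Y|_d|Y'|_{d'},\qquad
|[Y,Y']|_{d+d'-2}\le dd'\,|Y|_d|Y'|_{d'} .
\end{equation}
The involution $Y^\dagger=G_0Y^*G_0$ preserves these norms. Let $\Pi Y$ be half
of the degree-preserving part of $Y$, plus the part which lowers the degree in
case (I), or raises it in case (II). Then $|\Pi Y|_d\le|Y|_d$. If
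$Y^\dagger=Y$, then $\Pi Y+(\Pi Y)^\dagger=Y$.

Define $U$ recursively by $U(0)=1$ and $\dot U=UA$, where
\[
Z_j=U^{-1}b_jU,\qquad
Y=\sum d\,t^{d-1}c_{d\alpha\beta}(Z^\dagger)^\beta Z^\alpha,\qquad A=\Pi Y .
\]
Since the $p_d$ are real, $Y^\dagger=Y$. The series $X=U^*GU$ satisfies
\[
\dot X=A^*X+XA-\sum d\,t^{d-1}c_{d\alpha\beta}(Z^*)^\beta XZ^\alpha,
\qquad X(0)=G_0 .
\]
The constant series $G_0$ solves the same linear equation, because
$A+A^\dagger=Y$. Hence $X=G_0$.

To estimate $A=\sum t^dA_d$ we use the equation $\dot Z_j=[Z_j,A]$. By induction,
the coefficient $Z_{j,d}$ of $Z_j$ lies in $\cA_{d+1}$, and $A_d\in\cA_{d+3}$.
Let $\zeta=\sum\zeta_dt^d$ and $\mu=\sum\mu_dt^d$ be the formal solution of
\begin{equation}\label{E:major}
\dot\zeta=(\zeta+t\dot\zeta)(3\mu+t\dot\mu),\qquad
\mu=\frac{2\zeta^3}{(1-t\zeta)^2},\qquad\zeta(0)=1 .
\end{equation}
This means that $\mu=\sum_{d\ge1}2d\,t^{d-1}\zeta^{d+2}$ and
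\[
(d+1)\zeta_{d+1}=\sum_{i+k=d}(i+1)(k+3)\zeta_i\mu_k .
\]
By \eqref{E:pd}, \eqref{E:words} and induction, $|Z_{j,d}|_{d+1}\le\zeta_d$ and
$|A_d|_{d+3}\le\mu_d$. After substituting for $\mu$, the right side of the first
equation in \eqref{E:major} is an analytic function of $(t,\zeta,\dot\zeta)$
which does not depend on $\dot\zeta$ at $t=0$. By the implicit function theorem,
\eqref{E:major} is an analytic ordinary differential equation near $t=0$. So
$\zeta$ and $\mu$ converge, and $|A_d|_{d+3}\le\kappa^{d+1}$ with an absolute
constant $\kappa$.

The operator $U_d$ is a combination with positive coefficients of products
$A_{i_1}\cdots A_{i_k}$ with $\sum(i_j+1)=d$. Such a product lies in $\cA_{3d}$,
which gives the statement on degrees. A word of length $j$ has norm at most
$(\ell'+j)^{j/2}$ on $\cP_{\ell'}$. If $d\le\ell$ and the product is applied to
$\cP_\ell$, then each factor $A_i$ acts on $\cP_{4\ell}$, where its norm is at
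most $7\ell(\kappa\sqrt{7\ell})^{i+1}$. We compare $\dot U=UA$ with the scalar
equation having these coefficients. It shows that $\|U_d|_{\cP_\ell}\|$ is at
most the coefficient of $t^d$ in
$\exp\bigl(7\ell\sum_{i\ge1}(\kappa\sqrt{7\ell}\,t)^i\bigr)$. By Cauchy's
inequality this is at most $e^{7\ell}(2\kappa\sqrt{7\ell})^d$.
\end{proof}

\section{Remainders for products of Toeplitz operators}\label{S:products}

From now on $(M,\omega)$ is a compact K\"ahler manifold with a quantum line
bundle $L$. In a chart, a holomorphic frame of $L$ has squared length
$e^{-\Phi}$, where $\omega=i\partial\db\Phi$. Put
$\psi=-\log\det(\partial_j\db_k\Phi)$. Sections of $L^m$, with the scalar product
defined by $\omega^n/n!$, are $(n,0)$-forms with values in
\[
F=L^m\otimes K_M^{-1},\qquad\rho=e^{-m\Phi-\psi}.
\]
Thus $B=B_m$, and $f*_kg$ is a rational function of $m$.

A chart is \emph{normalized at $x$} if it is centered at $x$ and
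$\partial_j\db_k\Phi(0)=\delta_{jk}$. For a function $\phi$ in such a chart put
\[
[\phi]_d=\sum_{|\alpha|+|\beta|=d}
\frac{|\partial^\alpha\db^\beta\phi|}{\alpha!\,\beta!}.
\]
Given $N$, choose $\Lambda>0$ and, for every $x$, a chart normalized at $x$ such
that
\begin{equation}\label{E:scale}
[\Phi]_d\le\Lambda^{d-2}\quad(3\le d\le2N),\qquad
[\psi]_d\le\Lambda^d\quad(2\le d\le2N)
\end{equation}
at the point $x$. This is possible by compactness.

Fix $x$. A change of frame removes the purely holomorphic and antiholomorphic
terms from the Taylor polynomial of $m\Phi+\psi$. Then replace $z$ by
$z/\sqrt m$ and put $t=\Lambda/\sqrt m$. Up to terms of degree greater than $2N$,
the weight becomes
\begin{equation}\label{E:weight}
\exp\Bigl(-|z|^2-\sum_{d\ge1}t^dp_d\Bigr).
\end{equation}
Here $\Lambda^dp_d$ is the sum of the mixed Taylor terms of $\Phi$ of degree
$d+2$ and of $\psi$ of degree $d$, terms of degree greater than $2N$ being
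omitted. The $p_d$ do not depend on $m$ and satisfy \eqref{E:pd}.

For $k\le N$ let $G^{[k]}(t)$ be the compression to $\cP_k$ of the series $G(t)$
of case (I). It is a polynomial in $t$, and it represents the Calabi form on
$V_k$ at $x$. Put
$y_g(t)=\sum_{|\beta|\le k}(t/\Lambda)^{|\beta|}\db^\beta g(x)\,z^\beta/\beta!$,
the derivatives being taken before rescaling. Then \eqref{E:prod} reads
\begin{equation}\label{E:matrix}
(f*_kg)(x)=\scp{G^{[k]}(t)^{-1}y_g(t)}{y_{\bar f}(\bar t)} .
\end{equation}
The right side is a rational function of the complex variable $t$. Since
$G^{[k]}(0)=J$, the bundle $F$ is positive of order $N$ for large $m$.

Let $\nabla$ be the $(1,0)$-part of the Levi-Civita connection, and put
$|f|_{(k)}=\sum_{j\le k}|\nabla^jf|_\infty$. This norm involves only holomorphic
derivatives.

\begin{lemma}\label{L:order}
The coefficients of $\Gamma_k$ are $O(m^{-k})$. For large $m$, uniformly on $M$,
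\[
m^{k/2}\,\Gamma_k(\bar g,g)^{1/2}
=\frac{|\nabla^k\bar g|}{\sqrt{k!}}+O\Bigl(\frac{|\bar g|_{(k)}}m\Bigr).
\]
\end{lemma}

\begin{proof}
We may assume $k\ge1$ and take $N=k$. Since $\Gamma_k$ is intrinsic, we may use
Bochner coordinates at $x$ to order $2k$. In them every mixed Taylor term
$z^\alpha\bar z^\beta$ of $\Phi-|z|^2$ has $|\alpha|,|\beta|\ge2$, and
$\nabla^jf(x)$ is given by ordinary derivatives for $j\le k$. All bounds below
are uniform in $x$ by compactness.

The monomials of $p_d$, and hence those of $q_d$ for $d\ge1$, now satisfy
$\bigl||\alpha|-|\beta|\bigr|\le d-2$. Therefore the block of $G^{[k]}(t)-J$
between the degrees $i$ and $j$ is $O(t^{|i-j|+2})$. By the Neumann series and
the triangle inequality, the blocks of the inverse of $G^{[k-1]}(t)$ are
$O(t^{|i-j|})$. For real $t$, split off the top degree:
\[
G^{[k]}=\begin{pmatrix}G^{[k-1]}&X^*\\X&Y\end{pmatrix},\qquad
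y_g=\begin{pmatrix}y_g^-\\y_g^+\end{pmatrix}.
\]
Block inversion in \eqref{E:matrix} gives
$\Gamma_k(f,g)=(-1)^k\scp{S^{-1}\eta_g}{\eta_{\bar f}}$, where
\begin{align*}
S&=Y-X(G^{[k-1]})^{-1}X^*=(-1)^k+O(t^2),\\
\eta_g&=y_g^+-X(G^{[k-1]})^{-1}y_g^-=y_g^++O(t^{k+2}|\bar g|_{(k)}).
\end{align*}
Finally, $\|y_g^+\|^2=m^{-k}|\nabla^k\bar g|^2/k!$.
\end{proof}

By the lemma, the coefficient of $m^{-r}$ in the expansion of $f*_kg$ is the same
for all $k\ge r$. We take it as the definition of $C_r(f,g)$. It involves at most
$r$ holomorphic derivatives of $f$ and at most $r$ antiholomorphic derivatives
of $g$. The next theorem shows that these $C_r$ satisfy \eqref{E:R}. By
uniqueness, they are the coefficients of the Berezin-Toeplitz star-product.

\begin{theorem}\label{T:sharp}
For each $N\ge1$ there is $C=C(M,\omega,N)$ such that for all $m\ge1$ and
$f,g\in\cC^N(M)$,
\begin{multline*}
m^N\|R_N(f,g)\|\le\frac1{N!}|\nabla^Nf|_\infty|\nabla^N\bar g|_\infty\\
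+C|f|_{(N-1)}|\bar g|_{(N-1)}+\frac Cm|f|_{(N)}|\bar g|_{(N)} .
\end{multline*}
\end{theorem}

\begin{proof}
For large $m$, the difference $f*_{N-1}g-\sum_{r<N}m^{-r}C_r(f,g)$ is bounded by
$Cm^{-N}|f|_{(N-1)}|\bar g|_{(N-1)}$. Now apply \eqref{E:norm} and
Lemma~\ref{L:order}. The finitely many remaining values of $m$ are covered by the
second term.
\end{proof}

For example, $m[T_f,T_g]$ differs from the Toeplitz operator of
$C_1(f,g)-C_1(g,f)$ by at most $C\|f\|_{\cC^2}\|g\|_{\cC^2}/m$. The third
derivatives in the correspondence principle of \cite{CP} are thus not needed in
the K\"ahler case.

\begin{theorem}\label{T:unif}
There is an absolute constant $C$ with the following property. Let $N\ge1$, and
assume \eqref{E:scale} at every point.
\begin{itemize}
\item[(i)] If $m\ge CN\Lambda^2$, then $L^m\otimes K_M^{-1}$ is positive of order
$N$, so that Theorem~\ref{T:main} applies.
\item[(ii)] Suppose that $[f]_d,[g]_d\le\Lambda^d$ for $0\le d\le N$ at the
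center of each of the chosen charts. Then \eqref{E:unif} holds for all $m\ge1$.
\end{itemize}
\end{theorem}

\begin{proof}
All constants in this proof are absolute. Let $k\le N$, and let $t$ be complex
with $|t|\le t_0=1/(2\sqrt N)$. The $a_j$ have norm at most $\sqrt N$ on $\cP_N$.
By \eqref{E:pd},
\[
\|G^{[k]}(t)\|\le\exp\Bigl(\sum_{d\ge1}2|t|^dN^{(d+2)/2}\Bigr)\le e^{2N}.
\]
By Proposition~\ref{P:factor}, case (I), the operator
$\tilde U(t)=\sum_{d\le N}t^dU_d$ preserves $\cP_k$ and has norm at most $C^N$
there. Regard it as an operator on $\cP_k$. The holomorphic function
\[
\tilde U(\bar t)^*\,G^{[k]}(t)\,\tilde U(t)-J
\]
is $O(t^{N+1})$ at $0$ and is bounded by $C^N$ for $|t|\le t_0$. By the Schwarz
lemma its norm is at most $1/2$ for $|t|\le t_1=c/\sqrt N$, if $c$ is small. On
this disc $G^{[k]}(t)$ is therefore invertible, and $\|G^{[k]}(t)^{-1}\|\le C^N$.

For $0\le t\le t_1$, the Schur complement of $G^{[k-1]}(t)$ in $G^{[k]}(t)$ is
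Hermitian, invertible and continuous in $t$. It equals $(-1)^k$ at $t=0$, so it
is definite of this sign. This proves (i).

Under the hypothesis of (ii), $\|y_g(t)\|\le\sum_d(|t|\sqrt N)^d\le2$, and the
same holds for $\bar f$. Hence the functions \eqref{E:matrix} are holomorphic and
bounded by $C^N$ for $|t|\le t_1$. Let $t=\Lambda/\sqrt m$, and suppose first that
$t\le t_1/2$. Cauchy's inequalities give
\[
\Bigl|f*_{N-1}g-\sum_{r<N}m^{-r}C_r(f,g)\Bigr|\le C^N(t/t_1)^{2N}.
\]
By Lemma~\ref{L:order}, $\Gamma_N(f,\bar f)$ and $\Gamma_N(\bar g,g)$ vanish to
order $2N$ at $t=0$, so they satisfy the same bound. Now \eqref{E:norm} gives
\eqref{E:unif}.

If $t>t_1/2$, we estimate the terms of $R_N(f,g)$ separately. We have
$\|T_fT_g\|\le1$ and $m^{-r}|C_r(f,g)|\le C^N(t/t_1)^{2r}$ for $r<N$. Each of
these is at most $C^N(2t/t_1)^{2N}$, and \eqref{E:unif} follows again.
\end{proof}

\section{Remainders for the Berezin transform and the twisted product}
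\label{S:berezin}

Let $e_x\in H_m$ be a normalized coherent state at $x$, that is, a unit vector
orthogonal to the sections which vanish at $x$. Then
\[
Q^{(m)}(f,g)(x)=\scp{T_fT_ge_x}{e_x},\qquad I^{(m)}f=Q^{(m)}(f,1).
\]
Theorem~5.9 of \cite{KS} states that, for smooth $f,g$ and at each point, these
functions have asymptotic expansions $\sum m^{-r}Q_r(f,g)$ and $\sum m^{-r}I_rf$.
The coefficients are those of the formal twisted product and of the formal
Berezin transform. We estimate the remainders by perturbing the Bargmann-Fock
model, as is done for the Bergman kernel at fixed order in \cite{Tian} and
\cite{HKSX}. The uniformity in the order comes from Proposition~\ref{P:factor}.

\begin{theorem}\label{T:ber}
Let $N\ge1$ and $f,g\in\cC^\infty(M)$. Suppose that every point has a normalized
chart containing the ball $|z|\le1/\Lambda$. Suppose that on this ball
\eqref{E:scale} holds with $N+1$ in place of $N$, and that
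$[f]_d,[g]_d\le\Lambda^d$ there for $0\le d\le2N$. Then for $m\ge CN\Lambda^2$,
\begin{align*}
\Bigl|Q^{(m)}(f,g)-\sum_{r<N}m^{-r}Q_r(f,g)\Bigr|_\infty&\le(CN\Lambda^2/m)^N,\\
\Bigl|I^{(m)}f-\sum_{r<N}m^{-r}I_rf\Bigr|_\infty&\le(CN\Lambda^2/m)^N,
\end{align*}
where $C$ depends only on $n$.
\end{theorem}

\begin{proof}
It suffices to treat $Q^{(m)}$. Put $\ell=2N$, $t=\Lambda/\sqrt m$ and
$\eps=t\sqrt\ell$. Constants depend only on $n$, and $\eps$ may be assumed small.
For numbers or vectors we write $X\approx Y$ if the norm of $X-Y$ is at most
$(C\eps)^\ell$. For a formal series, $\{\,\cdot\,\}$ denotes the sum of its terms
of degree less than $\ell$, evaluated at $t$.

\emph{The local model.} Fix $x$ and rescale as in \eqref{E:weight}, now keeping
the polynomials $p_d$ with $d<\ell$ in full and setting the others equal to zero.
In a suitable frame, the scalar product of sections has the density
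$\sigma\,d\gamma$ on $|z|\le1/t$, where by Taylor's formula
\[
\sigma=\exp\Bigl(-\sum_{d<\ell}t^dp_d-r\Bigr),\qquad
|r|\le t^\ell(|z|^{\ell+2}+|z|^\ell).
\]
Likewise $g$ differs by at most $t^\ell|z|^\ell$ from its Taylor polynomial
$\sum_{d<\ell}t^dg_d$, and $|g_d|\le|z|^d$. Write
$(\sum t^dg_d)(\sum t^dq_d)=\sum t^dq_d^g$. Then $\deg q^g_d\le3d$.

Put $w=\max(1,|z|/\sqrt\ell)$. For $\tau=(2\sqrt\ell\,w^3)^{-1}$ we have
$\sum\tau^d|p_d|\le2\ell$ and $\sum\tau^d|g_d|\le2$. By Cauchy's inequality,
\begin{equation}\label{E:q}
t^d|q_d^g|\le2e^{2\ell}(2\eps w^3)^d .
\end{equation}
Let $\mathbb B=\{4\eps w^3\le1\}$. It is a ball of radius
$R=(4\eps)^{-1/3}\sqrt\ell$, and $tR$ is small. On $\mathbb B$ we have
$t\le\tau/2$ and $|r|\le2\ell(\eps w^3)^\ell\le1$, so that
$C^{-\ell}\le\sigma\le C^\ell$. Choose a smooth function $0\le\chi\le1$ with
support in $\mathbb B$, equal to $1$ for $|z|\le R/2$, and with $|d\chi|\le C$.
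Then on all of $\C^n$,
\begin{equation}\label{E:point}
\Bigl|\chi g\sigma-\sum_{d<j}t^dq_d^g\Bigr|\le C^\ell\eps^jw^{3\ell}
\qquad(0\le j\le\ell).
\end{equation}
For $|z|\le R/2$ this follows by summing \eqref{E:q} over $d\ge j$ and adding the
two Taylor remainders. For $|z|\ge R/2$ we have $32\eps w^3\ge1$, and each term on
the left satisfies the bound separately. We shall also use
\begin{equation}\label{E:moment}
\|w^{3\ell}p\|_{L^2(\gamma)}\le C^\ell\|p\|\qquad(p\in\cP_{3\ell}).
\end{equation}
Indeed, monomials are orthogonal for every radial weight, and
$\int|z|^{2j}|z^\alpha|^2d\gamma\le(n+|\alpha|+j-1)^j\,\alpha!$.

\emph{From formal series to sections.} Call a series $E=\sum t^dE_d$ \emph{tame}
if $E_d\in\cP_{3d}$ and $\|E_d\|\le C^\ell\ell^{d/2}$ for $d<\ell$. It defines a
smooth section $v(E)=\chi\{E\}$ of $L^m$. Put $Y=(\sum t^dq_d^g)E$. Let $G^gE$ be
the series obtained by projecting the coefficients of $Y$ orthogonally onto
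$\cP$. By \eqref{E:q} and \eqref{E:moment}, $G^gE$ is tame. For $g=1$ the
operator $G^g$ is the series $G$ of case (II). From \eqref{E:point} and
\eqref{E:moment} we get
\begin{equation}\label{E:L2}
g\sigma\,v(E)\approx\{Y\},\qquad 1_{|z|\ge R/2}\,\{E\}\approx0
\qquad\text{in }L^2(\gamma).
\end{equation}
For tame $E,E'$ we claim the following.
\begin{itemize}
\item[(a)] $B_mv(E)\approx v(E)$.
\item[(b)] $\scp{g\,v(E)}{v(E')}\approx\{\scp{G^gE}{E'}\}$.
\item[(c)] If $s\in H_m$ and $\|s\|\le1$, then
$\scp{g\,v(E)}{s}\approx\scp{\{G^gE\}}{s_0}$, where $s_0$ is the Taylor
polynomial of $s$ of degree $3\ell$.
\end{itemize}

The curvature form of $F$ is at least $(m-\Lambda^2)\omega$. Since
$[\Phi]_3\le\Lambda$ and $tR$ is small, on $\mathbb B$ it is bounded below by a
fixed multiple of the Euclidean form of the rescaled coordinates. Thus (a)
follows from Theorem~\ref{T:bergman} with $N=1$ and the second relation in
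\eqref{E:L2}. Claim (b) follows from \eqref{E:L2}, because the terms of degree at
least $\ell$ in $\scp{\{Y\}}{\{E'\}}$ are $\approx0$.

For (c), note that $\|s\|_{L^2(\mathbb B,\gamma)}\le C^\ell$. Since
$R^2\ge2(n+3\ell)$, Chebyshev's inequality gives
$\|s_0\|\le2\|s_0\|_{L^2(\mathbb B,\gamma)}\le C^\ell$. The polynomial $\{Y\}$ has
degree at most $3\ell$, so by circular symmetry it is orthogonal on $\mathbb B$
to $s-s_0$. By \eqref{E:L2} it is $\approx0$ outside $\mathbb B$. Hence
\[
\scp{g\,v(E)}{s}\approx\int_{\mathbb B}\{Y\}\bar s\,d\gamma
=\int_{\mathbb B}\{Y\}\bar s_0\,d\gamma
\approx\int_{\C^n}\{Y\}\bar s_0\,d\gamma,
\]
which is (c).

\emph{The coherent state.} Take $U$ from Proposition~\ref{P:factor}, case (II).
The operators $U_d^*$ do not raise the degree. By \eqref{E:U} with $3\ell$ in
place of $\ell$, both $U$ and $U^*$ preserve tameness. Put $E=U1$. Then
$\scp{GE}{E}=1$, and the coefficients of $GE=(U^*)^{-1}1$ are constants. By (b),
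$\|v(E)\|\approx1$. By (c), the projection of $v(E)$ onto the holomorphic sections
vanishing at $x$ is $\approx0$. Together with (a), this shows that $e_x$ exists
and that $v(E)\approx e_x$ for a suitable choice of its phase.

The series $E'=UU^*G^gE$ is tame and satisfies $GE'=G^gE$. By (c) and (a),
\[
T_ge_x\approx B_m(g\,v(E))\approx B_mv(E')\approx v(E').
\]
Applying (b) to the function $f$, we obtain
\[
Q^{(m)}(f,g)(x)\approx\scp{f\,v(E')}{v(E)}\approx\{\scp{G^fE'}{E}\}.
\]
The right side is a polynomial of degree less than $2N$ in $m^{-1/2}$, with
coefficients independent of $m$. Letting $m\to\infty$ and comparing with
Theorem~5.9 of \cite{KS}, we see that it equals
$\sum_{r<N}m^{-r}Q_r(f,g)(x)$.
\end{proof}

\begin{corollary}\label{C:gevrey}
Let the metric of $L$ and the functions $f,g$ be of Gevrey class $s\ge1$. There
is $c>0$ such that for $N=\lfloor cm^{1/(2s-1)}\rfloor$ the norm $\|R_N(f,g)\|$
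and the two remainders in Theorem~\ref{T:ber} are $O(e^{-N})$ as $m\to\infty$.
\end{corollary}

\begin{proof}
We may assume $|f|,|g|\le1$. Obtain normalized charts from a finite atlas by
affine changes of coordinates. On balls of a fixed radius, each of the functions
$\phi=\Phi,\psi,f,g$ satisfies $[\phi]_d\le C^{d+1}d!^{s-1}$. Since
$d!\le2d^{d-2}$ for $d\ge2$, the hypotheses of Theorems~\ref{T:unif} and
\ref{T:ber} hold with $\Lambda=C'N^{s-1}$. The remainders are then at most
$(C''N^{2s-1}/m)^N$.
\end{proof}

\section{The star-product and the sharpness of the estimates}\label{S:star}

The relations which identify the Berezin-Toeplitz star-product hold exactly for
every product $*_k$ with $k\ge1$. Let $a$ be a local holomorphic function. The
solution of \eqref{E:lift} is $\hat\phi=ae_0$ for $\phi=a$, and
$\hat\phi=e_{1_j}$ for $\phi=\partial_j\log\rho$. Hence
\[
f*_ka=fa,\qquad f*_k\partial_j\log\rho=f\,\partial_j\log\rho+\partial_jf .
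\]
The conjugate relations follow from $\overline{f*_kg}=\bar g*_k\bar f$. Now
expand in $\nu=1/m$ and let $k\to\infty$. We find that the opposite of the
Berezin-Toeplitz star-product has separation of variables, with formal potential
$\log\rho=-\Phi/\nu-\psi$. By the classification in \cite{K1}, its form is
$-(1/\nu)\omega+\omega_{can}$, where $\omega_{can}=-i\partial\db\psi$. This is the
identification theorem of \cite{KS}.

On $\C\mathbb P^n$ we have $\rho=(1+|z|^2)^{-m-n-1}$. At the origin the Calabi
form is diagonal, with entries $(-1)^k\alpha!\,(m+n+k)!/(m+n)!$ for
$|\alpha|=k$. By homogeneity, $F$ is positive of every order for every $m$, and
\[
\Gamma_k(f,g)=\frac{(m+n)!}{k!\,(m+n+k)!}\,\scp{\nabla^kf}{\nabla^k\bar g}.
\]
Theorem~\ref{T:main} then gives the inequalities of \cite[Theorem 2]{ARS}, where
antiholomorphic sections are used.

We close with three observations on sharpness.

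First, the constant one in \eqref{E:norm} cannot be lowered on any $M$. Let $g$
be smooth. By Theorem~\ref{T:main} at order $N+1$,
\[
T_g^*T_g-T_{\bar g*_{N-1}g}=(-1)^NT_{\Gamma_N(\bar g,g)}+O(m^{-N-1}).
\]
Recall from \cite{BMS} that $\|T_\phi\|\to|\phi|_\infty$ for smooth $\phi$. By
Lemma~\ref{L:order}, both sides of \eqref{E:norm} with $f=\bar g$, multiplied by
$m^N$, tend to $|\nabla^N\bar g|_\infty^2/N!$. This also shows that $N$
derivatives are necessary.

Second, the range of orders in Theorem~\ref{T:unif}(i) is optimal up to a
constant. Let $M$ be a compact hyperbolic Riemann surface and $L=K_M$. Then
$\Lambda$ can be chosen independently of $N$, and $\rho$ is a constant multiple
of $(1-|z|^2)^{2m-2}$. By the binomial formula, $F$ is positive of order $N$
exactly when $N\le2m-2$.

Third, \eqref{E:unif} is optimal up to the value of $C$. Take a flat elliptic
curve with $\Phi=|z|^2$, and $\Lambda>0$ such that
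$e^{i\Lambda\operatorname{Re}z}$ is a character. The function
$g=e^{-N}e^{iN\Lambda\operatorname{Re}z}$ satisfies $[g]_d\le\Lambda^d$ for all
$d$, and
\[
\lim_{m\to\infty}m^N\|R_N(\bar g,g)\|=\frac{|\db^Ng|^2}{N!}
\ge\Bigl(\frac{N\Lambda^2}{4e^2}\Bigr)^N .
\]

\end{document}
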